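# Completeness of root functions under arbitrary two-point boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the completeness problem for Dirac-type systems and Sturm–Liouville systems of any size, with arbitrary two-point boundary conditions: the root functions are complete if and only if the eigenvalues obey Weyl's law. For equations of every order, Weyl's law is sufficient. We prove the Keldysh–Shkalikov theorem for semi-separated conditions with no restriction on the lower-order distribution coefficients. Finally, for a generic potential, every two-point problem for a scalar equation of order $n\ge2$ is complete, except the two Cauchy problems.

## 1. Introduction

### 1.1. The operators

Let $n,m\ge1$ and $N=nm$. Let $B=\operatorname{diag}(b_1,\dots,b_m)$, where each $b_l\in L^1(0,1)$ is positive a.e. or negative a.e. Let $F_{kj}\in L^1((0,1);\mathbb C^{m\times m})$ for $0\le j\le k<n$. Put

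$$y^{[0]}=y,\qquad y^{[k+1]}=B^{-1}\Big((y^{[k]})'-\sum_{j\le k}F_{kj}y^{[j]}\Big),\qquad \ell y=(-i)^ny^{[n]},\tag{1}$$

and $Y=(y^{[0]},\dots,y^{[n-1]})^T$. Let $\mathcal H$ be $L^2((0,1);\mathbb C^m)$ with weight $|B|$. The maximal domain consists of those $y$ with $Y\in AC[0,1]$ and $\ell y\in\mathcal H$. The operator $L$ is the restriction of $\ell$ given by

$$CY(0)+DY(1)=0,\qquad C,D\in\mathbb C^{N\times N},\quad \operatorname{rank}(C\ D)=N.\tag{2}$$

This class contains the following.

- For $n=1$: Dirac-type systems with summable potentials and variable speeds.
- For $n=2$: matrix Sturm–Liouville operators with complex potentials in $W_2^{-1}$, and Schrödinger operators on compact metric graphs with arbitrary vertex conditions (the $b_l$ are the edge lengths).
- For $m=1$, $B=1$, which we call the *scalar* case: up to a constant factor, all expressions with constant leading coefficient whose other coefficients are summable, or are distributions of the Mirzoev–Shkalikov classes [MS; Bu, Theorem 8].

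Let $\Phi(x,\lambda)$ be the fundamental matrix for $Y$ of the equation $\ell y=\lambda y$, with $\Phi(0,\lambda)=I$, and let
$$\Delta(\lambda)=\det(C+D\Phi(1,\lambda)).$$
If $\Delta\equiv0$, every $\lambda$ is an eigenvalue. Otherwise $L$ has compact resolvent $R(\lambda)=(L-\lambda)^{-1}$, and its eigenvalues $\lambda_k$, counted with algebraic multiplicity, are the zeros of $\Delta$. We call $L$ *complete* if its root functions span a dense subspace of $\mathcal H$.

Put $\beta_l=\int_0^1b_l$. *Weyl's law* is the relation
$$\nu(r):=\#\{k:|\lambda_k|\le r^n\}\sim\frac r\pi\sum_l|\beta_l|,\qquad r\to\infty .$$

Write $\lambda=\rho^n$, and let $\omega_1,\dots,\omega_n$ be the roots of $\omega^n=i^n$. With $t^+=\max(t,0)$, define
$$h_\Delta(\rho)=\limsup_{r\to\infty}\frac{\log|\Delta((r\rho)^n)|}{r},\qquad h_0(\rho)=\sum_{j,l}(\beta_l\operatorname{Re}\rho\omega_j)^+ .$$
We shall see that $h_\Delta\le h_0$ always. Call $\rho$ *noncritical* if $\kappa(\rho):=\min_j|\operatorname{Re}\rho\omega_j|>0$. This holds whenever $\rho^n\notin\mathbb R$. For $n\le2$ we have $\kappa(\rho)=|\operatorname{Im}\rho|$.

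### 1.2. Previous results

*Higher order.* Completeness under Birkhoff-regular conditions is classical. For irregular separated conditions it was announced by Keldysh in 1951 and proved, for summable coefficients, by Shkalikov [Sh]. Using a theorem of Khromov, Buterin [Bu, Theorem 10] obtained the first such result for distribution coefficients. He assumes that $0<\operatorname{rank}D<n/2$, that the coefficient of $y^{(n-1)}$ vanishes, and that the relevant primitives of the other coefficients are continuous.

*First-order systems.* Malamud and Oridoroga [MO] proved completeness under weakly regular conditions. The most general further result I know is due to Lunyov and Malamud [LM1]. For constant $B$, they prove completeness if
$$|\Delta|\ge c\,|\rho|^{-s}e^{h_0(\rho)}\quad\text{along suitable rays.}\tag{3}$$
Later work verifies (3) from the behaviour of the potential at the endpoints; see [LM2, Mk2] and their references. The paper [LM2] also contains a criterion for certain $2\times2$ problems with analytic potentials.

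*The scalar Sturm–Liouville equation.* Marchenko [Mar] proved completeness under nondegenerate conditions. Apart from the Cauchy problems, this leaves the conditions $y(1)=dy(0)$, $y'(1)=-dy'(0)$. For these, Malamud [Mal] proved completeness when $q\in C^k$ and $q^{(k)}(0)\ne(-1)^kq^{(k)}(1)$. Makin proved it when $\int_0^x(q(t)-q(1-t))\,dt\sim cx^\alpha$ with $c\neq0$; see [Mk1, §5.2]. According to that survey, Biyarov [Bi] found a criterion for continuous $q$ and $d^2\ne1$. I have not seen [Bi], and claim no novelty for Corollary 4 in that case.

### 1.3. New results

**Theorem 1.** *Let $n\le2$ and $\Delta\not\equiv0$. The following are equivalent.*

1. *$L$ is complete.*
2. *The closed span of the root functions of $L$ has finite codimension.*
3. *$L^*$ is complete.*
4. *The eigenvalues of $L$ obey Weyl's law.*
5. *$h_\Delta(i)=h_0(i)$ and $h_\Delta(-i)=h_0(-i)$.*

*These properties persist under any change of the $F_{kj}$ on a compact subset of $(0,1)$.*

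In particular, these classes contain no complete operator with incomplete adjoint. For them, this answers Problem 1 of [ALMO] in the negative. Such operators do exist when $B$ is not real [ALMO].

**Theorem 2.** *Let $n\ge2$. In each of the following cases $\Delta\not\equiv0$, and both $L$ and $L^*$ are complete.*

*(a) $h_\Delta(\zeta)=h_0(\zeta)$ at one noncritical point $\zeta$. This holds, in particular, under Weyl's law.*

*(b) The problem is scalar and $1\le\min(\operatorname{rank}C,\operatorname{rank}D)\le\lceil n/2\rceil$.*

Part (b) contains Shkalikov's theorem and [Bu, Theorem 10], and removes the extra hypotheses on the coefficients in the latter.

**Theorem 3.** *Let $\ell$ be any scalar expression of order $n\ge2$. Let $X$ be $C^k[0,1]$ with $0\le k\le\infty$, or $L^p(0,1)$ with $1\le p\le\infty$. There is a dense $G_\delta$ set of $q\in X$ with the following property: for **all** conditions (2) with $C\ne0$ and $D\ne0$, the operator generated by $\ell+q$ has compact resolvent and is complete.*

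The excluded conditions are the Cauchy problems, which have no eigenvalues.

Theorem 1 gives explicit answers in two much-studied cases.

**Corollary 4.** *Let $\ell y=-y''+\sigma'y$ with complex $\sigma\in L^2(0,1)$, and let $y^{[1]}=y'-\sigma y$. Then $L$ is incomplete if and only if either (2) is a Cauchy problem, or (2) is equivalent to*
$$y(1)=d\,y(0),\qquad y^{[1]}(1)=-d\,(y^{[1]}(0)+\gamma y(0)),\qquad d\ne0,\tag{4}$$
*and $\sigma(x)+\sigma(1-x)=\gamma$ a.e. near $0$.*

For $q=\sigma'\in L^1$, the second case means that $y(1)=dy(0)$, $y'(1)=-dy'(0)$, and $q(x)=q(1-x)$ a.e. near $0$.

**Corollary 5.** *Let $n=1$, $m=2$, $b_1<0<b_2$ and $F_{00}=(q_{jk})$. The problem $y_1(0)=y_2(1)=0$ is complete if and only if $0\in\operatorname{supp}q_{12}$ and $1\in\operatorname{supp}q_{21}$.*

For $n\ge3$ we do not obtain a necessary and sufficient condition for an individual operator. Weyl's law is then not necessary: Theorem 2(b) covers $y'''$ with $y(0)=y'(0)=y(1)=0$, for which $\nu(r)\sim\sqrt3\,r/(2\pi)$.

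The main new tool is Lemma 2. Keldysh's method uses a polynomial resolvent bound, which is what (3) provides. But off the critical rays, the large part of the resolvent consists of boundary layers, and these decay exponentially at each interior point. We show that a subexponential bound on one sequence of circles is therefore enough.

## 2. Preliminaries

We write $a\lesssim b$ if $a\le Kb$, and $a\preceq b$ if $a\le K|\rho|^Kb$, with $K$ independent of $\rho$. We write $a\asymp b$ if $a\lesssim b\lesssim a$. Standard facts on entire functions are taken from [Le].

### 2.1. The adjoint

Write $\ell y=f$ as $Y'=AY+i^n(0,\dots,0,Bf)^T$. In the dual system $W'=-A^*W$, substitute $W_{n-1-k}=(-1)^k(\operatorname{sgn}B)z^{[k]}$. This produces an expression $\ell^\dagger$ of the form (1), with the same $B$, and the Lagrange identity
$$i^n\big(\langle\ell y,z\rangle-\langle y,\ell^\dagger z\rangle\big)=W^*Y\big|_0^1 .$$
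As usual, $L^*$ is $\ell^\dagger$ with the conditions $(W(0),W(1))\in\{(C^*a,-D^*a):a\in\mathbb C^N\}$.

Thus $L^*$ belongs to our class, and the ranks of its two boundary matrices are $\operatorname{rank}D$ and $\operatorname{rank}C$. Its characteristic determinant at $\bar\lambda$ is a nonzero constant times the conjugate of $\Delta(\lambda)/\det\Phi(1,\lambda)$. For $n\ge2$, $\det\Phi$ does not depend on $\lambda$, and $h_0(\bar\rho)=h_0(\rho)$. Hence Weyl's law and both hypotheses of Theorem 2 pass from $L$ to $L^*$.

When $\Delta\not\equiv0$, put
$$\mathcal V(L)=\{f\in\mathcal H: R(\lambda)f\text{ extends to an entire function}\}.$$
This is the common kernel of the Riesz projections of $L$, that is, the orthogonal complement of the root functions of $L^*$. It is invariant under the resolvent and contains no eigenvector of $L$. **So $\mathcal V(L)$ is either zero or infinite-dimensional.**

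Variation of constants at $\lambda=0$, together with the finite dimension of $\ker\ell$, gives on the maximal domain
$$\|Y\|_\infty\lesssim\|y\|+\|\ell y\|.\tag{5}$$

### 2.2. Boundary layers

For $|\rho|\ge1$ put $S=((\rho\omega_j)^k)_{0\le k<n,\,1\le j\le n}\otimes I_m$. Then $|S|\lesssim|\rho|^{n-1}$ and $|S^{-1}|\lesssim1$. The substitution $Y=SZ$ turns $(\ell-\rho^n)y=f$ into
$$Z'=(\rho\Omega(x)+V(x,\rho))Z+g,\qquad \Omega=\operatorname{diag}(\omega_j)\otimes B.\tag{6}$$
The matrix $V$ is conjugate, by a constant matrix, to the block lower triangular matrix $(F_{kj}\rho^{j-k})$. Hence $|V(x,\rho)|\le v(x)$ for some $v\in L^1$. Also $\|g\|_1\lesssim|\rho|^{1-n}\|f\|$.

For noncritical $\rho$, split $Z=(Z_-,Z_+)$ according to the signs of the diagonal entries of $\operatorname{Re}(\rho\Omega)$. Call $c=(c_-,c_+)=(Z_-(0),Z_+(1))$ the *incoming data* of $Z$. Put $\tau(x)=\int_0^x\min_l|b_l|$, and write $\kappa=\kappa(\rho)$.

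**Lemma 1.** *There is $\kappa_0\ge1$ such that, for $\kappa\ge\kappa_0$, equation (6) has exactly one solution with given incoming data. It depends holomorphically on $\rho$, and*
$$|Z(x)|\lesssim e^{-\kappa\tau(x)/2}|c_-|+e^{-\kappa(\tau(1)-\tau(x))/2}|c_+|+\|g\|_1.\tag{7}$$
*The same holds, uniformly, on subintervals. For $g=0$ write $Z=\Psi c=\Psi_-c_-+\Psi_+c_+$. Then*
$$\Psi_-(0)\to\binom I0,\quad\Psi_+(1)\to\binom0I\quad(\kappa\to\infty),\qquad|\det\Psi(0)|\asymp e^{-h_0(\rho)}.$$

*Proof.* Let $E_\pm(x,t)$ be the evolution matrices of the diagonal blocks $\rho\Omega_\pm+V_{\pm\pm}$. The problem is equivalent to
$$Z_-(x)=E_-(x,0)c_-+\int_0^xE_-(x,t)(V_{-+}Z_++g_-)\,dt,$$
$$Z_+(x)=E_+(x,1)c_+-\int_x^1E_+(x,t)(V_{+-}Z_-+g_+)\,dt.$$
By Gronwall's inequality, each $E_\pm(x,t)$ occurring here has norm at most $e^{\|v\|_1}e^{-\kappa|\tau(x)-\tau(t)|}$. In the supremum norm with any of the weights $1$, $e^{\pm\kappa\tau/2}$, the integral operator therefore has norm
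$$\lesssim\sup_x\int_0^1e^{-\kappa|\tau(x)-\tau(t)|/2}v(t)\,dt.$$
This tends to zero as $\kappa\to\infty$, because $\tau$ is continuous and strictly increasing. The Neumann series gives every claim except the one about the determinant.

Write $\Psi_+=\binom PQ$. Then $P(0)=0$, $Q(1)=I$ and $\det\Psi(0)=\det Q(0)$. Estimate (7) on $[0,x]$ gives $|P(x)a|\lesssim|Q(x)a|$ for all vectors $a$. Since $\Psi_+$ has full column rank, $Q$ is invertible and $PQ^{-1}$ is bounded. Now apply Liouville's formula to
$$Q'=(\rho\Omega_++V_{++}+V_{+-}PQ^{-1})Q.\qquad∎$$

For $\kappa\ge\kappa_0$ define
$$T(\rho)=CS\Psi(0)+DS\Psi(1)=(C+D\Phi(1,\rho^n))S\Psi(0).$$
Then
$$|T|\preceq1,\qquad|\det T|\asymp|\det S|\,|\Delta(\rho^n)|\,e^{-h_0(\rho)}.\tag{8}$$
By Gronwall's inequality for (6), $\Phi(x,\rho^n)$ and $\Delta(\rho^n)$ have exponential type in $\rho$. So (8) and the continuity of the indicator give $h_\Delta\le h_0$.

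Let $f\in\mathcal V(L)$, and let $U(x,\lambda)$ be the vector $Y$ belonging to $y=R(\lambda)f$. By (5), $U$ is entire in $\lambda$ with values in $C[0,1]$. By Cramer's rule, $\Delta(\rho^n)U(0,\rho^n)$ has exponential type. An entire quotient of functions of exponential type has exponential type. Hence, by Gronwall's inequality again,
$$\log^+\|U(\cdot,\rho^n)\|_\infty\lesssim1+|\rho|.\tag{9}$$

For $\kappa\ge\kappa_0$, Lemma 1 gives
$$U=U^0+S\Psi c,\qquad\|U^0\|_\infty\lesssim1,\qquad|c|\lesssim|U(0)|+|U(1)|,\tag{10}$$
where $U^0$ corresponds to zero incoming data. The boundary conditions give $|Tc|\lesssim1$. Cramer's rule and (8) then yield
$$|\Delta(\rho^n)|\,\big(1+\|U(\cdot,\rho^n)\|_\infty\big)\preceq e^{h_0(\rho)}\qquad(\kappa\ge\kappa_0).\tag{11}$$

## 3. The interior lemma

**Lemma 2.** *Let $f\in\mathcal V(L)$. Suppose there is a sequence $r_k\to\infty$ such that, for each $x\in[0,1]$,*
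$$\log^+\max_{|\rho|\le r_k}|U(x,\rho^n)|=o(r_k).$$
*Then $f=0$.*

*Proof.* Let
$$\Sigma=\{\lambda:|\lambda|\ge R_0,\ \pi/8\le|\arg\lambda|\le7\pi/8\}.$$
On each of its two components choose a branch $\rho=\lambda^{1/n}$. Then $\kappa(\rho)\asymp|\rho|$ on $\Sigma$, so (10) holds there if $R_0$ is large.

Fix $x\in(0,1)$. Choose $\varepsilon_k\to0$ so that $|U|\le e^{\varepsilon_kr_k}$ at the three points $0,x,1$ whenever $|\rho|\le r_k$. Write $U(x,\lambda)=U^0+U^1$ on $\Sigma$, as in (10). The term $U^0$ is bounded and holomorphic on $\Sigma$. By (7) there is $\eta=\eta(x)>0$ such that, for large $k$,
$$|U^1|\le e^{-\eta r_k}\quad\text{on }\Sigma\cap\{|\lambda|=r_k^n\}.$$

We use a summation factor of the kind found in Lidskii's method:
$$\phi_k(\lambda)=\exp(-2\varepsilon_kr_k^{1-2n}\lambda^2).$$
It tends to $1$ locally uniformly, and it is bounded on $\partial\Sigma$ uniformly in $k$. On the circle $|\lambda|=r_k^n$ we have $|\phi_k|\le e^{2\varepsilon_kr_k}$. On the part of that circle outside $\Sigma$ we have $|\phi_k|\le e^{-\varepsilon_kr_k}$.

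For $|\mu|<R_0$, Cauchy's formula gives
$$2\pi i\,\partial_\mu\big(\phi_k(\mu)U(x,\mu)\big)=\oint_{|\lambda|=r_k^n}\frac{\phi_k(\lambda)U(x,\lambda)}{(\lambda-\mu)^2}\,d\lambda .$$
We split the integral into three parts.

- On the arcs outside $\Sigma$ we have $|\phi_kU|\le1$, so their contribution tends to zero.
- On the arcs inside $\Sigma$, the contribution of $U^1$ tends to zero, since $2\varepsilon_k<\eta$ for large $k$.
- In the contribution of $U^0$, deform these arcs to $\partial\Sigma\cap\{|\lambda|\le r_k^n\}$. By dominated convergence the limit is $\int_{\partial\Sigma}U^0(\lambda-\mu)^{-2}d\lambda$. This is zero, because the integrand is holomorphic and $O(|\lambda|^{-2})$ in $\Sigma$.

Hence $\partial_\mu U(x,\mu)=0$ for all $x\in(0,1)$ and $|\mu|<R_0$. At a point $\mu$ of the resolvent set this says $R(\mu)^2f=0$. So $f=0$. ∎

## 4. Proof of Theorem 1

**Equivalence of 4 and 5.** By (8), $\Delta(\rho^n)$ is polynomially bounded on the lines $\operatorname{Im}\rho=\pm\kappa_0$, and hence on $\mathbb R$. We apply the Cartwright–Levinson theorem [Le, Ch. V]. It says that such a function of exponential type has completely regular growth, that
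$$h_\Delta(\rho)=h_\Delta(\pm i)|\operatorname{Im}\rho|\quad\text{for }\pm\operatorname{Im}\rho\ge0,$$
and that its number of zeros in $|\rho|\le r$ is
$$n\nu(r)=\frac r\pi\big(h_\Delta(i)+h_\Delta(-i)\big)+o(r).$$
Since $h_\Delta\le h_0$ and $h_0(i)+h_0(-i)=n\sum_l|\beta_l|$, conditions 4 and 5 are both equivalent to $h_\Delta\equiv h_0$.

By §2.1, it remains to show that $\mathcal V(L)=0$ if and only if $h_\Delta\equiv h_0$. Applying this to both $L$ and $L^*$ gives all five equivalences.

**Sufficiency.** Let $h_\Delta\equiv h_0$ and $f\in\mathcal V(L)$. The indicator of a product is the sum of the indicators if one factor has completely regular growth [Le, Ch. III]. So (11) shows that each component of $U(x,\rho^n)$ has exponential type zero. Lemma 2 gives $f=0$.

**Necessity.** Suppose $h_\Delta\not\equiv h_0$. We may assume that $\varepsilon:=h_0(i)-h_\Delta(i)>0$. Indeed, for $n=2$ both functions are even, and for $n=1$ we can replace $L$ by $-L$.

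Let $\Pi=\{\operatorname{Im}\rho\ge\kappa_0\}$. Let $\mathcal A$ be the ring of holomorphic functions $a$ on $\Pi$ with $|a|\preceq1$. Let $\mathcal I$ be the ideal of those with $|a|\preceq e^{-\varepsilon\operatorname{Im}\rho}$. The entries of $T$ lie in $\mathcal A$. The Phragmén–Lindelöf principle gives $|\Delta|\preceq e^{h_\Delta(i)\operatorname{Im}\rho}$ in $\Pi$. So $\det T\in\mathcal I$ by (8).

*An approximate null vector.* We use McCoy's argument for matrices over a commutative ring. Choose a minor of $T$ of the largest order $k$ that does not lie in $\mathcal I$. Here $0\le k<N$, and the minor of order zero is $1$. Adjoin one more column to its submatrix. Let $c$ be the vector of signed $k\times k$ minors of the resulting $k\times(k+1)$ matrix, with zeros in the remaining positions. Each entry of $Tc$ is zero or, up to sign, a minor of order $k+1$. Therefore
$$c\in\mathcal A^N\setminus\mathcal I^N,\qquad Tc\in\mathcal I^N.$$

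Let $y(\rho)\in\mathcal H$ be the solution of $\ell y=\rho^ny$ with $Y=S\Psi c$. Then $CY(0)+DY(1)=Tc$. Choose an integer $p$ with
$$\|y(\rho)\|+e^{\varepsilon\operatorname{Im}\rho}|Tc|\lesssim|\rho|^{p-2}\quad\text{on }\Pi.$$

For $z\in\operatorname{dom}L^*$, the functional $y\mapsto\langle\ell y,z\rangle-\langle y,L^*z\rangle$ vanishes on $\operatorname{dom}L$. It is therefore a linear form $\Lambda_z$ in $CY(0)+DY(1)$. Thus
$$(\rho^n-\bar\mu)\langle y(\rho),z\rangle=\langle y(\rho),(L^*-\mu)z\rangle+\Lambda_z(Tc).$$
Induction along Jordan chains gives, for every root function $z$ of $L^*$,
$$|\langle y(\rho),z\rangle|\le K_z|\rho|^{p-2}e^{-\varepsilon\operatorname{Im}\rho}\quad\text{on }\Pi.\tag{12}$$

*A vector orthogonal to these root functions.* We use a Laplace transform, as in Lyubich's work on uniqueness for the abstract Cauchy problem. Put
$$f_t=\frac1{2\pi}\int_{\operatorname{Im}\rho=\kappa_0}e^{-i\rho t}\rho^{-p}y(\rho)\,d\rho\in\mathcal H .$$
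Then $\|f_t\|\lesssim e^{\kappa_0t}$. Moving the contour upwards shows that $f_t=0$ for $t\le0$. By (12), it also shows that $\langle f_t,z\rangle=0$ for $t\le\varepsilon$ and every root function $z$ of $L^*$. So $f_t\in\mathcal V(L)$ for $t\le\varepsilon$.

Suppose $\mathcal V(L)=0$. Fourier inversion then gives
$$\rho^{-p}y(\rho)=\int_\varepsilon^\infty e^{i\rho t}f_t\,dt\qquad(\operatorname{Im}\rho>\kappa_0).$$
Hence $\|y(\rho)\|\preceq e^{-\varepsilon\operatorname{Im}\rho}$ on $\Pi$. By (5) the incoming data $c$ satisfy the same bound. So $c\in\mathcal I^N$, a contradiction.

**Persistence.** Change the $F_{kj}$ on a compact subset of $(0,1)$, and mark the new objects with a tilde. The difference $\tilde\Psi-\Psi$ solves the new system with zero incoming data and $g=(\tilde V-V)\Psi$. By (7) it is $O(e^{-\eta\kappa})$ for some $\eta>0$. So $\det\tilde T-\det T$ is exponentially small on the imaginary axis, and condition 5 is preserved by (8). ∎

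## 5. Proof of Theorem 2

By §2.1 it suffices to show that $\Delta\not\equiv0$ and $\mathcal V(L)=0$.

### 5.1. Part (a)

Under Weyl's law, Jensen's formula and Fatou's lemma give
$$\frac1{2\pi}\int_0^{2\pi}h_\Delta(e^{i\theta})\,d\theta\ge\frac n\pi\sum_l|\beta_l|=\frac1{2\pi}\int_0^{2\pi}h_0(e^{i\theta})\,d\theta.$$
So Weyl's law implies $h_\Delta\equiv h_0$.

Now let $h_\Delta(\zeta_0)=h_0(\zeta_0)$ with $\zeta_0$ noncritical. Clearly $\Delta\not\equiv0$. For $n=2$ both functions are multiples of $|\operatorname{Im}\rho|$, and Theorem 1 applies.

Let $n\ge3$ and $f\in\mathcal V(L)$. Choose $r_k\to\infty$ realizing the upper limit $h_\Delta(\zeta_0)$. Consider the subharmonic functions
$$u_k(\zeta)=\frac{\log|\Delta((r_k\zeta)^n)|}{r_k},\qquad w_k(\zeta)=\frac{\log^+\|U(\cdot,(r_k\zeta)^n)\|_\infty}{r_k}.$$
They are locally uniformly bounded above, and neither sequence tends to $-\infty$. By [H, Theorem 4.1.9], along a subsequence they converge in $L^1_{\rm loc}$ to subharmonic functions $u,w$. By the same theorem, on any compact set the upper limit of their suprema is at most the supremum of the limit function. In particular $u(\zeta_0)\ge h_0(\zeta_0)$.

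By (9) and (11), we have $0\le w\lesssim|\zeta|$ and $u+w\le h_0$. In the sector of noncritical points containing $\zeta_0$, the function $h_0$ is linear. The maximum principle gives $u=h_0$ in that sector, so $w=0$ there.

The function $w$ is invariant under rotation by $2\pi/n$. So it vanishes on $n$ rays that cut the plane into angles smaller than $\pi$. By the Phragmén–Lindelöf principle, $w\equiv0$. Hence $\sup_{|\zeta|\le1}w_k\to0$, and Lemma 2 gives $f=0$. ∎

### 5.2. Two tools for scalar equations

Call $\zeta$ *simple* if the numbers $\mu_j=\operatorname{Re}\zeta\omega_j$ are distinct and nonzero. For such $\zeta$, number the roots so that $\mu_1>\dots>\mu_n$. On the ray $\rho=r\zeta$, the homogeneous system (6) has the Birkhoff solutions
$$E_j(x)G_j(x),\qquad E_j=\exp\int_0^x(\rho\omega_j+V_{jj}),\qquad G_j\to e_j\text{ uniformly as }r\to\infty.\tag{13}$$
Note that $|E_j(x)|\asymp e^{r\mu_jx}$.

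This is known [SS], and the proof is short. The components of $G_j$ are found from
$$G_{lj}(x)=\delta_{lj}+\int_{x_l}^x\frac{E_l(x)E_j(t)}{E_l(t)E_j(x)}\sum_{s\ne l}V_{ls}G_{sj}\,dt,$$
where $x_l=1$ for $l<j$ and $x_l=0$ otherwise. The rows $l\ne j$ of this integral operator have norm $o(1)$. Row $j$ is bounded and does not involve $G_{jj}$. So the operator maps $e_j$ to $o(1)$, and its square has norm $o(1)$. This gives (13).

**Lemma 3.** *Let $A$ be a constant $k\times n$ matrix of rank $k$. Let $M(\rho)$ be an $n\times k$ matrix whose columns tend to the vectors $e_j$ belonging to $k$ roots $\omega_j$ that are consecutive on the circle. Then $ASM$ is invertible for large $\rho$, with bounded inverse.*

*Proof.* After constant row operations, the last nonzero entries of the rows of $A$ equal $1$ and lie in distinct positions $p_1,\dots,p_k\in\{0,\dots,n-1\}$. Then
$$ASM=\operatorname{diag}(\rho^{p_s})\big((\omega_j^{p_s})_{s,j}+o(1)\big).$$
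Up to nonzero row factors and the order of the columns, $(\omega_j^{p_s})$ is a Vandermonde matrix with the distinct nodes $e^{2\pi ip_s/n}$. ∎

### 5.3. Part (b)

Reflecting the interval if necessary, assume $1\le k:=\operatorname{rank}D\le\lceil n/2\rceil$. The boundary conditions can be written as
$$C_0Y(0)=0,\qquad C_1Y(0)+D_1Y(1)=0,$$
where $C_0$ has $n-k$ independent rows and $D_1$ has $k$ independent rows.

**Step 1: a bound at $x=0$.** Since $k\le\lceil n/2\rceil$, there is a nonempty open set of simple $\zeta$ with $\mu_k>0$. Fix such a $\zeta$, and put $\mu=\mu_{k+1}^+<\mu_k$.

On the ray $\rho=r\zeta$, construct a particular solution $Z^0$ of (6) by variation of constants in the basis (13). Integrate from $1$ for $j\le k$ and from $0$ for $j>k$. Then $|Z^0(0)|\lesssim\|f\|$ and $|Z^0(1)|\lesssim e^{r\mu}\|f\|$. Every solution has the form
$$Z=Z^0+\sum_{j\le k}c'_j\frac{E_j}{E_j(1)}G_j+\sum_{j>k}c''_jE_jG_j .$$
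Both index sets consist of consecutive roots. If $SZ$ satisfies the boundary conditions, Lemma 3 applied to $C_0$ and to $D_1$ gives
$$|c''|\preceq\|f\|+e^{-r\mu_k}|c'|,\qquad|c'|\preceq e^{r\mu}(\|f\|+|c''|)+e^{-r\mu_k}|c'|.$$
Since $\mu<\mu_k$, for large $r$ we obtain $|c'|\preceq e^{r\mu}\|f\|$ and $|c''|\preceq\|f\|$. Hence
$$|Z(0)|\preceq\|f\|.\tag{14}$$
Taking $f=0$ shows that $\Delta\not\equiv0$.

Now let $f\in\mathcal V(L)$, and put
$$H(x,\zeta)=\limsup_{r\to\infty}r^{-1}\log^+|U(x,(r\zeta)^n)|.$$
By (9) and Pólya's theorem on indicators, $H(x,\cdot)$ is convex and positively homogeneous. It is also nonnegative and invariant under rotation by $2\pi/n$. Such a function vanishes identically as soon as it vanishes at two $\mathbb R$-independent points. So (14) gives $H(0,\cdot)\equiv0$.

**Step 2: a lower bound for the growth.** This step develops Shkalikov's idea [Sh] of using the convexity of the indicator. For any simple $\zeta$, write $U=U^0+S\sum_ja_jE_jG_j$, with $U^0$ as in (10). Put $\gamma_j=\limsup r^{-1}\log|a_j|\in[-\infty,\infty)$. By (13),
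$$H(x,\zeta)=\max\big(0,\ \max_j(\gamma_j+\mu_jx)\big).\tag{15}$$
This is convex and continuous in $x$, and simple points are dense. So $\{x:H(x,\cdot)\equiv0\}$ is an interval $[0,x_0]$. Suppose $x_0<1$.

For $x>x_0$, the quotient $H(x,\zeta)/(x-x_0)$ is nondecreasing in $x$. This holds for simple $\zeta$ by (15), and for all $\zeta$ by continuity. Its limit $h(\zeta)$ as $x\downarrow x_0$ is a finite convex function, invariant under rotation by $2\pi/n$.

For simple $\zeta$, (15) shows that the quotient equals $h(\zeta)$ when $x$ is near $x_0$, and that $h(\zeta)\in\{0,\mu_1,\dots,\mu_n\}$. If $h\equiv0$, then for some $x>x_0$ the function $H(x,\cdot)$ would vanish at two independent points, contrary to the definition of $x_0$.

So $h>0$ on a small disc of simple points. By continuity, $h(\zeta)=\operatorname{Re}\zeta\omega$ on that disc for one fixed root $\omega$. A convex function lies above its tangent planes, so $h\ge\operatorname{Re}\zeta\omega$ everywhere. By rotation invariance, $h\ge\max_j\operatorname{Re}\zeta\omega_j$. Thus, for every simple $\zeta$,
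$$H(1,\zeta)\ge(1-x_0)\mu_1.\tag{16}$$

**Step 3: the condition at $x=1$.** Let $d$ be a row of $D_1$. By the boundary conditions and Step 1, $dU(1,\rho^n)$ has exponential type zero. By Lemma 3, $|dSG_1(1)|\gtrsim1$. Solving for $a_1$ gives
$$\gamma_1+\mu_1\le\max\big(0,\ \max_{j\ge2}(\gamma_j+\mu_j)\big).$$
Also $\gamma_j\le-\mu_jx_0$ for all $j$, because $H(x_0,\zeta)=0$. Hence
$$H(1,\zeta)\le(1-x_0)\mu_2^+<(1-x_0)\mu_1,$$
which contradicts (16).

Therefore $x_0=1$, and $U(x,\rho^n)$ has type zero for every $x$. Lemma 2 gives $f=0$. ∎

*Remark.* For even $n$ the rank bound is sharp. For $y^{(n)}$, impose $y^{(j)}(0)=(-1)^jy^{(j)}(1)$ for $0\le j\le n/2$, and $y^{(j)}(0)=0$ for $n/2<j<n$. Then $\operatorname{rank}D=n/2+1$. The solutions symmetric about $1/2$ form a space of dimension $n/2$ and must meet only $n/2-1$ conditions. So $\Delta\equiv0$.

## 6. Proof of Theorem 3

Let $\mathcal B$ be the open set of pairs $(C,D)$ as in (2) for which both ranks exceed $\lceil n/2\rceil$. By Theorem 2(b), only these pairs need attention.

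Fix a noncritical $\zeta$ with $|\zeta|=1$, and work on the ray $\rho=r\zeta$. The dimensions $n_\pm$ of $Z_\pm$ are $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$, in some order. Call a function of $r$ *negligible* if it is $O(r^{-s})$ for every $s$.

Adding $q$ to $\ell$ leaves $Y$ unchanged and adds $q\rho^{1-n}P$ to $V$, where
$$P=-\tfrac1n(\omega_1,\dots,\omega_n)^T(1,\dots,1).$$
Mark the perturbed objects with a tilde. By (7), $|\Psi(x)|\lesssim e^{-\eta rx}$ on $[0,\frac12]$ for some $\eta>0$. If $q$ is supported in $[0,\frac12]$ and $|q(x)|\lesssim x^J$, then (7) applied to $\tilde\Psi-\Psi$ gives
$$\|\tilde\Psi-\Psi\|_\infty=O(r^{-n-J}),\qquad|\tilde T-T|=O(r^{-1-J}).\tag{17}$$

**Lemma 4.** *Fix $(C,D)\in\mathcal B$ and $J_0$. There is a potential $q$, arbitrarily small in $C^\infty[0,1]$, supported in $[0,\frac12]$ and with $q=O(x^{J_0})$, such that $\det\tilde T$ is not negligible.*

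*Proof.* Let $s_1\ge\dots\ge s_n$ be the singular values of $T$. Let $p$ be the number of them that are not negligible. It suffices to show that, when $p<n$, a perturbation of the stated kind increases $p$. We can then repeat this at most $n$ times.

Restrict $r$ to a sequence tending to infinity along which $s_p\ge r^{-K_0}$, for some $K_0\ge0$. (There is no condition if $p=0$.) Let the column $c$ and the row $d$ be unit singular vectors for $s_{p+1}$. Then $Tc$ and $dT$ are negligible. By (7),
$$T=\big(CS\Psi_-(0)\ \ \ DS\Psi_+(1)\big)+\text{negligible}.$$

*Step 1: both vectors are visible at $x=0$.* We claim that
$$|c_-|\gtrsim r^{1-n},\qquad|(dCS)_+|\gtrsim r^{1-n}.\tag{18}$$
Lemma 3, applied to $n_+$ independent rows of $D$, gives
$$|c_+|\lesssim|DS\Psi_+(1)c_+|\lesssim r^{n-1}|c_-|+\text{negligible}.$$
Since $|c|=1$, this proves the first bound.

For the second, write $d=d_0+d_1$ with $d_0C=0$ and $|d_1|\lesssim|dC|$. The left kernel of $C$ has dimension at most $n_+$, and $d_0\mapsto d_0D$ is injective on it. Apply Lemma 3 to a basis of the image and equally many consecutive columns of $\Psi_+(1)$. This gives
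$$|d_0|\lesssim|d_0DS\Psi_+(1)|\lesssim r^{n-1}|d_1|+\text{negligible}.$$
Hence $|dCS|\gtrsim|dC|\gtrsim r^{1-n}$. Finally, $dCS\Psi_-(0)=(dCS)_-+o(|(dCS)_+|)$ is negligible. This proves (18).

*Step 2: the first variation.* Let the row $W$ solve $W'=-W(\rho\Omega+V)$ with
$$W_+(0)=-(dCS)_+,\qquad W_-(1)=(dDS)_- .$$
These are incoming data for the transposed system, to which Lemma 1 also applies. Integrate the derivative of $W(\tilde\Psi-\Psi)c$. Since $\tilde\Psi-\Psi$ has zero incoming data, we get
$$d(\tilde T-T)c=\rho^{1-n}\int_0^1q\,WP\tilde\Psi c\,dx.\tag{19}$$

Rescale by $x=t/r$. The matrix $r^{-1}V(t/r,\rho)$ tends to zero in $L^1$ on bounded $t$-intervals. By (18) and Lemma 1, along a subsequence and locally uniformly in $t$,
$$\frac{\Psi(t/r)c}{|c_-|}\to e^{t\zeta\Omega}a,\qquad\frac{W(t/r)}{|W_+(0)|}\to b\,e^{-t\zeta\Omega},$$
where $a=(a_-,0)$ and $b=(0,b_+)$ are unit vectors. By (7) and (18), both quotients are $O(e^{-\eta't})$ uniformly for $0\le t\le r/2$, with some $\eta'>0$.

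The function
$$\varphi(t)=be^{-t\zeta\Omega}Pe^{t\zeta\Omega}a=-\frac1n\Big(\sum_jb_j\omega_je^{-t\zeta\omega_j}\Big)\Big(\sum_ja_je^{t\zeta\omega_j}\Big)$$
is a nonzero, exponentially decaying sum of exponentials. Its Laplace transform is a nonzero rational function, regular at $0$ and vanishing at infinity, so it is not a polynomial. Therefore $\int_0^\infty t^J\varphi\,dt\ne0$ for infinitely many $J$.

Choose such a $J>\max(J_0,K_0+3n)$. Put $q=\epsilon x^J\chi(x)$, where $\epsilon\ne0$ is as small as we wish and $\chi$ is smooth, supported in $[0,\frac12]$ and equal to $1$ near $0$.

By (17), replacing $\tilde\Psi$ with $\Psi$ on the right of (19) causes an error $O(r^{-n-1-2J})$. By dominated convergence, the remaining term is
$$\epsilon\rho^{1-n}r^{-J-1}|c_-|\,|W_+(0)|\Big(\int_0^\infty t^J\varphi\,dt+o(1)\Big).$$
With (18), this gives $|d(\tilde T-T)c|\gtrsim r^{2-3n-J}$.

*Step 3: one more singular value.* Write $\tilde T$ in the singular bases of $T$. By (17), its leading $p\times p$ block has inverse $O(r^{K_0})$. The Schur complement of this block in the leading $(p+1)\times(p+1)$ block is
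$$s_{p+1}+d(\tilde T-T)c+O(r^{K_0-2J}).$$
Its modulus is $\gtrsim r^{2-3n-J}$. So, along our sequence, a minor of order $p+1$ is bounded below by a power of $r$. Since $|\tilde T|\preceq1$, the singular value $\tilde s_{p+1}$ is not negligible. ∎

**All boundary conditions at once.** By the Cauchy–Binet formula, $\det T=\mathbf b\cdot\mathbf w(r)$. Here $\mathbf b$ is the vector of maximal minors of $(C\ D)$, and $\mathbf w$ is that of the $2n\times n$ matrix $\binom{S\Psi(0)}{S\Psi(1)}$. For arbitrary vectors $\mathbf b$ of this length, put
$$\mathcal N_s=\{\mathbf b:\mathbf b\cdot\mathbf w(r)=O(r^{-s})\},\qquad\mathcal N=\bigcap_s\mathcal N_s .$$
These are decreasing subspaces of a finite-dimensional space, so $\mathcal N=\mathcal N_s$ for some $s$.

If $J_0$ is large, (17) shows that every perturbation as in Lemma 4 changes $\mathbf w$ by $O(r^{-s})$. Then
$$\tilde{\mathcal N}\subset\tilde{\mathcal N}_s=\mathcal N_s=\mathcal N.$$
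If $\mathcal N$ contains the vector of some pair in $\mathcal B$, Lemma 4 makes this inclusion strict. So after finitely many arbitrarily small perturbations, $\mathcal N$ contains no such vector. By (8) we then have $h_\Delta(\zeta)=h_0(\zeta)$ for every $(C,D)\in\mathcal B$.

We may start this construction from $\ell+q_0$ with any $q_0\in X$. Hence
$$\mathcal G=\{q\in X:\ h_\Delta(\zeta)=h_0(\zeta)\text{ for }\ell+q\text{ and all }(C,D)\in\mathcal B\}$$
is dense in $X$.

Exhaust $\mathcal B$ by increasing compact sets $\mathcal B_s$. The complement of $\mathcal G$ is the union, over $s\in\mathbb N$, of the sets
$$\big\{q:\ \text{for some }(C,D)\in\mathcal B_s,\ \ |\Delta((r\zeta)^n)|\le s\,e^{r(h_0(\zeta)-1/s)}\text{ for all }r\ge1\big\}.$$
These sets are closed, because $\Delta(\lambda)$ depends continuously on $C$, $D$ and $q\in L^1$. So $\mathcal G$ is a dense $G_\delta$. Theorem 2(a) finishes the proof. ∎

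## 7. The explicit criteria

### Proof of Corollary 4

Write $\Phi=\begin{pmatrix}c&s\\c^{[1]}&s^{[1]}\end{pmatrix}$. Here $\det\Phi=1$ and $\|V_{jj}\|_1=O(1/|\rho|)$. By (13), for fixed $x>0$ and along each ray in $\operatorname{Im}\rho>0$,
$$c\sim s^{[1]}\sim\tfrac12e^{-i\rho x},\qquad c^{[1]}\sim-\tfrac{i\rho}2e^{-i\rho x},\qquad s\sim\tfrac i{2\rho}e^{-i\rho x}.\tag{20}$$

With $A=\operatorname{adj}(C)D$ we have
$$\Delta=\det C+\det D+\big(a_{11}c+a_{12}c^{[1]}+a_{21}s+a_{22}s^{[1]}\big)\big|_{x=1}.$$
By (20) and Theorem 1, $L$ is complete unless either $A=0$, or $a_{12}=0$ and $a_{11}=-a_{22}\ne0$.

Since $\operatorname{rank}(C\ D)=2$, the case $A=0$ forces $C=0$ or $D=0$, which is a Cauchy problem. In the other case $C$ and $D$ are invertible, and $-D^{-1}C$ is lower triangular with trace zero. So the conditions have the form (4).

Put $\tilde\sigma(x)=\gamma-\sigma(1-x)$. The map $y\mapsto\tilde y=y(1-\cdot)$ carries the equation with $\sigma$ to the equation with $\tilde\sigma$, and
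$$\tilde y^{[1]}(x)=-(y^{[1]}+\gamma y)(1-x).$$
Thus (4) says $\tilde Y(0)=dY(0)$. Suppose $\sigma=\tilde\sigma$ on some interval $(0,a)$. Uniqueness for the Cauchy problem, applied along Jordan chains, gives $y(1-x)=dy(x)$ on $(0,a)$ for every root function. So $L$ is incomplete.

Conversely, suppose $L$ is incomplete. Let $\tilde c,\tilde s$ be the fundamental solutions for $\tilde\sigma$. The reflection formula gives $\tilde s(1)=s(1)$ and $\tilde c(1)=s^{[1]}(1)+\gamma s(1)$. Hence, up to a constant factor,
$$\Delta=1-d^2+d\,(c(1)-\tilde c(1)).$$
Put $M=-c(1)/s(1)$ and $\tilde M=-\tilde c(1)/s(1)$. Either $\Delta\equiv0$, or $h_\Delta(i)<1$ by Theorem 1. In both cases there is $\varepsilon\in(0,1)$ with $M-\tilde M=O(e^{-\varepsilon\operatorname{Im}\rho})$ on each ray in the upper half-plane.

We finish with Bennewitz's argument [Be] for the local Borg–Marchenko theorem. The solution $\psi=c+Ms$ equals $\tilde s(1-x)/\tilde s(1)$, so it is $O(e^{-x\operatorname{Im}\rho})$ by (20). The same holds for $\tilde\psi=\tilde c+\tilde M\tilde s$. For $x<\varepsilon/2$, the function
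$$s\tilde c-c\tilde s=s\tilde\psi-\psi\tilde s+(M-\tilde M)s\tilde s$$
is even and of exponential type in $\rho$, and it tends to zero on all nonreal rays. So it vanishes identically.

Take $\lambda=0$ and differentiate $s/c=\tilde s/\tilde c$ near $x=0$. This gives $c^{-2}=\tilde c^{-2}$, so $c=\tilde c$ there. The equation gives $(c^{[1]}/c)'=-(c'/c)^2$, whence
$$\sigma=\frac{c'}c+\int_0^x\Big(\frac{c'}c\Big)^2.$$
Therefore $\sigma=\tilde\sigma$ near $0$. ∎

### Proof of Corollary 5

In the lower half-plane the boundary conditions prescribe exactly the incoming data, so $|\det T|=1$.

In the upper half-plane $Z_-=y_2$ and $Z_+=y_1$. Put $\psi=\Psi_-$ and $\chi=\Psi_+$. Then $\det T=\pm\psi_1(0)\chi_2(1)$, up to an exponentially small term. Both factors are bounded and holomorphic in $\operatorname{Im}\rho\ge\kappa_0$, and the mean types of such functions add under multiplication. By Theorem 1, $L$ is incomplete exactly when one of the factors is $O(e^{-\varepsilon\operatorname{Im}\rho})$ for some $\varepsilon>0$. By symmetry, it suffices to show that this holds for $\psi_1(0)$ if and only if $q_{12}=0$ near $0$.

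If $q_{12}=0$ on $(0,a)$, then $\psi_1'=(i\rho b_1+q_{11})\psi_1$ there. Since $\psi_1(a)$ is bounded, $\psi_1(0)$ is exponentially small.

Conversely, suppose $\psi_1(0)$ is exponentially small. Put $\theta(x)=\exp(-i\rho\int_0^xb_2)$ and $w=\theta\,\Phi e_2$. Then
$$w'=(i\rho(B-b_2)+F_{00})w.\tag{21}$$
By Gronwall's inequality, $w$ is bounded for $\operatorname{Im}\rho\le\kappa_0$.

For $\operatorname{Im}\rho\ge\kappa_0$, Lemma 1 on $[x,1]$ gives $|\psi_1|\lesssim|\psi_2|$. The equation for $\psi_2$ then shows that $\theta\psi$ is bounded. So, for small $x$, the function $w=\theta\psi-\psi_1(0)\,\theta\,\Phi e_1$ is bounded in this half-plane too.

By Liouville's theorem, $w$ does not depend on $\rho$ for small $x$. Equation (21) then forces $w_1=0$, and hence $q_{12}w_2=0$, near $0$. Since $w$ never vanishes, $q_{12}=0$ there. ∎
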